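\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[numbers, sort&compress]{natbib}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\avg}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the CLT for the RFIM]{A short proof of the central limit theorem for the random field Ising free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random field Ising model, central limit theorem, free energy, Harris inequality}
\subjclass[2020]{82B44, 60K35, 60F05}

\begin{abstract}
Chatterjee's central limit theorem for the free energy of the random field Ising model is deduced from the Harris and FKG inequalities and the central limit theorem for i.i.d.\ sums. One argument covers positive and zero temperature, and the field only needs to have a finite nonzero variance. Positivity of the limiting variance and the extension to arbitrary boundary conditions in dimensions one and two are also proved directly.
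\end{abstract}

\maketitle

\section{Introduction}
Fix $d\ge 1$, and write $x\sim y$ for adjacency in $\zz^d$. For a finite nonempty set $\Lambda\subseteq \zz^d$, let $E(\Lambda)$ be the set of edges with both ends in $\Lambda$, and let $\partial\Lambda$ consist of the sites outside $\Lambda$ that have a neighbor in $\Lambda$. A boundary condition $\gamma\in\{-1,1\}^{\partial\Lambda}$ and a field $\phi\in \rr^\Lambda$ assign to each $\sigma\in\{-1,1\}^\Lambda$ the energy
\[
H_\Lambda^\gamma(\sigma) := -\sum_{\{x,y\}\in E(\Lambda)}\sigma_x\sigma_y - \sum_{\substack{x\in\Lambda,\, y\in\partial\Lambda,\\ x\sim y}}\sigma_x\gamma_y - \sum_{x\in\Lambda}\phi_x\sigma_x.
\]
At inverse temperature $\beta\in(0,\infty)$, the Gibbs measure gives $\sigma$ a weight proportional to $e^{-\beta H^\gamma_\Lambda(\sigma)}$, and the free energy is
\[
F_\Lambda^\gamma := -\frac{1}{\beta}\log\sum_\sigma e^{-\beta H_\Lambda^\gamma(\sigma)}.
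\]
At $\beta=\infty$ we let $F_\Lambda^\gamma$ be the limit of this expression, namely the ground state energy $\min_\sigma H_\Lambda^\gamma(\sigma)$. The superscripts $+$ and $-$ stand for the two constant boundary conditions. In the random field Ising model (RFIM), the values $(\phi_x)_{x\in\zz^d}$ are i.i.d.\ random variables. Our only assumption on their law is that
\begin{equation}\label{assume}
0< v:=\var(\phi_0)<\infty.
\end{equation}

The model goes back to Imry and Ma \cite{imryma75}. Long range order in three dimensions, for weak fields and low temperatures, was established by Imbrie~\cite{imbrie85} and by Bricmont and Kupiainen \cite{bk88}, and its absence for $d\le 2$ by Aizenman and Wehr \cite{aw90}. Wehr and Aizenman \cite{wa90} showed that the variance of the free energy grows like the volume, and asked whether the fluctuations are Gaussian. Chatterjee \cite{cha19} proved that they are. The purpose of this note is to give a short and elementary proof of his result.

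Call $\{\Lambda_n\}_{n\ge1}$ a \emph{van Hove sequence} if the $\Lambda_n$ are finite nonempty subsets of $\zz^d$ with $|\partial\Lambda_n|=o(|\Lambda_n|)$. This forces $|\Lambda_n|\to\infty$. The result has two parts, the first of which holds in every dimension.

\begin{thm}\label{main}
Let $d\ge1$ and $\beta\in(0,\infty]$, and assume \eqref{assume}. There is a constant $\tau^2\in(0,\infty)$, determined by $d$, $\beta$ and the law of $\phi_0$, such that along every van Hove sequence the free energies $F_n:=F^+_{\Lambda_n}$ satisfy
\begin{equation}\label{clt}
\frac{\var(F_n)}{|\Lambda_n|}\to\tau^2 \quad\text{and}\quad \frac{F_n-\ee(F_n)}{\sqrt{|\Lambda_n|}}\to\mathcal{N}(0,\tau^2)\ \text{ in law.}
\end{equation}
This is also true for $F_n:=F^-_{\Lambda_n}$, with a constant that may be different.
\end{thm}

The second part says that in low dimensions the boundary condition is irrelevant.

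\begin{thm}\label{lowdim}
In the setting of Theorem \ref{main}, suppose that $d\le 2$. Then \eqref{clt} holds for $F_n:=F^{\gamma_n}_{\Lambda_n}$, for any nonrandom boundary conditions $\gamma_n$, with the same $\tau^2$ as for the plus boundary condition.
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{cha19}. There the field has a finite moment generating function if $\beta<\infty$, and is a Lipschitz function of a Gaussian variable, with a continuous law, if $\beta=\infty$. (A constant field, for which $\tau^2=0$, is tacitly excluded.) Under \eqref{assume}, heavy tails are allowed, and so are atoms and degenerate ground states.

The proof in \cite{cha19} uses two variants of Stein's method, one from \cite{cha08} for positive temperature and one from \cite{cha09} for zero temperature. It also quotes the variance bound of \cite{wa90} and the uniqueness theorem of \cite{aw90}. None of these results is used below. The idea here is to cut $\Lambda$ into blocks $B$ and to look at the error
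\[
D = F^+_\Lambda-\sum_B F^+_B.
\]
By the FKG inequality, $D$ is a nondecreasing function of the field. So is $2S_\Lambda-D$, where $S_\Lambda:=\sum_{x\in\Lambda}\phi_x$. These two functions are therefore positively correlated, which means that
\[
\var(D)\le 2\,\cov(D,S_\Lambda).
\]
The right side is \emph{linear} in the free energies. It is small compared with the volume for large blocks, simply because $\cov(F^+_\Lambda,S_\Lambda)/|\Lambda|$ has a limit. Thus $F^+_\Lambda$ is close in $L^2$ to an i.i.d.\ sum plus a constant.

Several of the ingredients come from earlier work. Approximating by independent blocks and controlling the error by covariances is Newman's method for FKG systems \cite{newman80}, and the device of comparing a function with an increasing function that dominates its increments is also his \cite{newman83}. The closest scheme to ours is that of Trinh \cite{trinh18}, developed further by Can and Trinh \cite{cantrinh20}. They treat stabilizing functionals of point processes, and bound the variance of the block error by a Poincar\'e inequality. Lemma \ref{block} below is a lattice version of \cite[Lemma 2.2]{trinh18}. Penrose \cite{penrose01} had earlier proved a general central limit theorem for stabilizing functionals of i.i.d.\ lattice fields by martingale methods. Monotonicity in the volume is the source of locality here, as it is in \cite{cha19}. Our proof that $\tau^2>0$ follows the criterion of \cite{wa90}, and our proof of Theorem~\ref{lowdim} follows the strategy of \cite{aw90}, in which Gaussian fluctuations are played against a deterministic boundary bound. What appears to be new is the application of Harris's inequality to $D$. It replaces stabilization and moment estimates by the monotone convergence of a sequence of numbers, and it reduces Theorem \ref{lowdim} to a few lines.

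We do not pursue bounds on the distance to the normal law, which Stein's method provides in terms of the decay of correlations; see \cite{cha19}, and \cite{lamsen22} for the monomer-dimer model. Our argument also relies on ferromagnetism, and it does not address the questions raised in \cite{cha19} about spin glasses and about general boundary conditions in $d\ge3$.

\section{Technique}\label{technique}
This section contains two lemmas about functions of the i.i.d.\ field $\phi$. Recall Harris's inequality \cite{harris60, epw67}: two square integrable functions of finitely many independent real random variables have nonnegative covariance if both are nondecreasing in every coordinate.

\begin{lmm}\label{harris}
Let $f$ be a function of $(\phi_x)_{x\in\Lambda}$ that is $2$-Lipschitz in each coordinate, and let $S_\Lambda=\sum_{x\in\Lambda}\phi_x$.
\begin{enumerate}
\item[(a)] If $f$ is nondecreasing in $\phi_x$, then $\cov(f,\phi_x)\ge0$.
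\item[(b)] If $f$ is nondecreasing in every coordinate, then
\[
\var(f)\le 2\,\cov(f,S_\Lambda).
\]
\end{enumerate}
\end{lmm}
\begin{proof}
By \eqref{assume}, $f$ is square integrable. For (a), condition on the other coordinates and apply Harris's inequality in the variable $\phi_x$. For (b), note that $2S_\Lambda-f$ is also nondecreasing, so that $\cov(f,2S_\Lambda-f)\ge0$.
\end{proof}

Let $Q_k:=\{1,\ldots,k\}^d$, and call the translates of $Q_k$ by elements of $k\zz^d$ the \emph{$k$-blocks}. Let $\pi_k(\Lambda)$ be the partition of $\Lambda$ into the $k$-blocks contained in $\Lambda$ and the remaining single sites. A $k$-block that meets both $\Lambda$ and its complement contains a point of $\partial\Lambda$, so at most $k^d|\partial\Lambda|$ single sites remain. Hence, for fixed $k$ and any van Hove sequence,
\begin{equation}\label{count}
\pi_k(\Lambda_n) \text{ has } (1+o(1))\frac{|\Lambda_n|}{k^d} \text{ blocks and } o(|\Lambda_n|) \text{ remaining sites.}
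\end{equation}

\begin{lmm}\label{block}
For each finite nonempty $\Lambda$, let $G_\Lambda$ be a square integrable function of $(\phi_x)_{x\in\Lambda}$ whose law does not change when $\Lambda$ is translated. Let $\{\Lambda_n\}$ be a van Hove sequence, and suppose that
\begin{equation}\label{approx}
\ep_k^2:=\limsup_{n\to\infty}\frac{1}{|\Lambda_n|}\var\biggl(G_{\Lambda_n}-\sum_{B\in\pi_k(\Lambda_n)}G_B\biggr)\to0 \quad\text{as } k\to\infty.
\end{equation}
Then $\tau^2:=\lim_{k\to\infty}\var(G_{Q_k})/k^d$ exists in $[0,\infty)$, and \eqref{clt} holds with $F_n=G_{\Lambda_n}$. Here $\mathcal{N}(0,0)$ means the point mass at $0$.
\end{lmm}
\begin{proof}
Let $\tau_k^2:=\var(G_{Q_k})/k^d$. Let $X_n$ and $Y_{n,k}$ be obtained from $G_{\Lambda_n}$ and $\sum_{B\in\pi_k(\Lambda_n)}G_B$ by centering and dividing by $\sqrt{|\Lambda_n|}$. The terms of the sum are independent. By \eqref{count}, the remaining sites contribute $o(1)$ to $Y_{n,k}$ in $L^2$, and the blocks form an i.i.d.\ sum. So as $n\to\infty$ we have $\|Y_{n,k}\|_{L^2}\to\tau_k$, and $Y_{n,k}\to\mathcal{N}(0,\tau_k^2)$ in law by the classical central limit theorem. Since $\limsup_n\|X_n-Y_{n,k}\|_{L^2}=\ep_k$, it follows that for all $t\in\rr$,
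\[
\limsup_{n\to\infty}\bigl|\|X_n\|_{L^2}-\tau_k\bigr|\le\ep_k, \qquad \limsup_{n\to\infty}\bigl|\ee(e^{itX_n})-e^{-t^2\tau_k^2/2}\bigr|\le|t|\ep_k.
\]
The first bound gives $|\tau_k-\tau_l|\le\ep_k+\ep_l$, so $\tau_k$ has a finite limit. Now let $k\to\infty$ in both bounds.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}
Flipping all spins shows that $F^-_\Lambda(\phi)=F^+_\Lambda(-\phi)$, and $-\phi$ satisfies \eqref{assume}. So it is enough to treat the plus boundary condition.

We will use the FKG inequality \cite{fkg71} in the following form (see \cite[Chapter~3]{fv17}): for $\beta<\infty$, any field and any boundary condition, nondecreasing functions of the spins have nonnegative covariance under the Gibbs measure. It has the following standard consequence.

\begin{lmm}\label{mono}
Let $x\in A\subseteq\Lambda$, and let $\gamma$ be a boundary condition for $\Lambda$. As functions of $\phi_x$, the free energy $F^\gamma_\Lambda$ is $1$-Lipschitz, and the differences $F^\gamma_\Lambda-F^+_A$ and $F^-_A-F^\gamma_\Lambda$ are nondecreasing.
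\end{lmm}
\begin{proof}
These properties are preserved by pointwise limits, so we may assume that $\beta<\infty$. Then $\partial F^\gamma_\Lambda/\partial\phi_x=-\avg{\sigma_x}^\gamma_\Lambda\in[-1,1]$, where the brackets denote the Gibbs average. It remains to check that
\[
\avg{\sigma_x}^-_A\le\avg{\sigma_x}^\gamma_\Lambda\le\avg{\sigma_x}^+_A.
\]
By conditioning on the spins in $\Lambda\setminus A$, the middle term is an average of $\avg{\sigma_x}^\eta_A$ over boundary conditions $\eta$ for $A$. With respect to the Gibbs measure on $A$ with boundary condition $\eta$, the plus measure has a nondecreasing density and the minus measure has a nonincreasing one. So $\avg{\sigma_x}^-_A\le\avg{\sigma_x}^\eta_A\le\avg{\sigma_x}^+_A$ by FKG.
\end{proof}

\begin{lmm}\label{limit}
Let $c(\Lambda):=\cov(F^+_\Lambda,S_\Lambda)$. There is a real number $c_*$ such that $c(\Lambda_n)/|\Lambda_n|\to c_*$ along every van Hove sequence.
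\end{lmm}
\begin{proof}
Write $c(\Lambda)=\sum_{x\in\Lambda}c_x(\Lambda)$, where $c_x(\Lambda):=\cov(F^+_\Lambda,\phi_x)$. By Lemma~\ref{mono}, we may apply Lemma \ref{harris}(a) to $\phi_x\pm F^+_\Lambda$ and to $F^+_\Lambda-F^+_A$. This gives $|c_x(\Lambda)|\le v$, and $c_x(A)\le c_x(\Lambda)$ for $x\in A\subseteq\Lambda$.

Let $A_m:=\{-m,\ldots,m\}^d$, and let $c_*$ be the increasing limit of $c_0(A_m)$. By translation invariance, $c_x(\Lambda)\le c_*$ for all $x\in\Lambda$, and $c_x(\Lambda)\ge c_0(A_m)$ whenever $x+A_m\subseteq\Lambda$. This inclusion fails only if $x+A_m$ meets $\partial\Lambda$, which happens for at most $|A_m||\partial\Lambda|$ sites $x$. Therefore
\[
c_0(A_m)-2v|A_m|\frac{|\partial\Lambda|}{|\Lambda|}\le\frac{c(\Lambda)}{|\Lambda|}\le c_*.
\]
Take $\Lambda=\Lambda_n$, and let $n\to\infty$ and then $m\to\infty$.
\end{proof}

We can now prove \eqref{clt}. Let $D:=F^+_\Lambda-\sum_{B\in\pi_k(\Lambda)}F^+_B$. Each $\phi_x$ enters exactly one term of the sum, so by Lemma \ref{mono}, $D$ is nondecreasing and $2$-Lipschitz in each coordinate. Since $\cov(F^+_B,S_\Lambda)=c(B)$ by independence, Lemma \ref{harris}(b) gives
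\[
\var(D)\le 2\biggl(c(\Lambda)-\sum_{B\in\pi_k(\Lambda)}c(B)\biggr).
\]
Take $\Lambda=\Lambda_n$ and divide by $|\Lambda_n|$. By \eqref{count} and Lemma \ref{limit}, the quantity in~\eqref{approx} for $G=F^+$ satisfies
\begin{equation}\label{key}
\ep_k^2\le 2\biggl(c_*-\frac{c(Q_k)}{k^d}\biggr).
\end{equation}
The right side tends to zero, because $\{Q_k\}$ is itself a van Hove sequence. So Lemma \ref{block} gives \eqref{clt}, with $\tau^2=\lim_k\var(F^+_{Q_k})/k^d$, which does not depend on $\{\Lambda_n\}$.

It remains to show that $\tau^2>0$. This is the fact that \cite{cha19} quotes from \cite{wa90}. We include a proof, valid under \eqref{assume}. Let $F^0_\Lambda(h)$ be the free energy in the field $h$ when the boundary term is omitted from the energy.

\begin{lmm}\label{twofields}
For any real numbers $a\ne b$, there is $\kappa=\kappa(a,b,\beta)>0$ such that for every even $k$, some fields $h,h'\in\{a,b\}^{Q_k}$ satisfy
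\[
F^0_{Q_k}(h')-F^0_{Q_k}(h)\ge\kappa k^d.
\]
\end{lmm}
\begin{proof}
Since $F^0_{Q_k}$ is an even function of the field and we may swap $a$ and $b$, we can assume that $-b\le a<b$. Split $Q_k$ into $k^d/2$ disjoint pairs $(x,y)$ of neighbors. Let $h\equiv b$, and let $h'_x=b$ and $h'_y=a$ for each pair.

Suppose that $\beta=\infty$. In the field $h$, the all plus configuration minimizes every term of the energy, and the terms belonging to one pair add up to $-1-2b$. In the field $h'$, these terms add up to at least $-\max\{1+a+b,\,b-a-1\}$, whatever the spins are. So $\kappa=\frac12\min\{b-a,2\}$ works.

Suppose that $\beta<\infty$. We use the expansion behind the first Griffiths inequality \cite{griffiths67}. With $p=\tanh\beta$, $q=\tanh\beta b$ and $r=\tanh\beta t$, the weight $e^{\beta(\sigma_x\sigma_y+b\sigma_x+t\sigma_y)}$ of a pair equals $\cosh\beta\cosh\beta b\cosh\beta t$ times
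\[
(1+pqr)+(q+pr)\sigma_x+(pq+r)\sigma_y+(p+qr)\sigma_x\sigma_y.
\]
For $t=b$ we have $r=q>0$, and all four coefficients are positive. For $t=a$ we have $-q\le r<q$, so each is strictly smaller in absolute value, and also $\cosh\beta a\le\cosh\beta b$. Hence, for some $\rho\in(0,1)$, each coefficient of the weight at $t=a$ is in absolute value at most $\rho$ times its value at $t=b$. Every other edge $\{z,w\}$ has weight $\cosh\beta+\sigma_z\sigma_w\sinh\beta$, and the sum over $\sigma$ of any monomial in the spins is nonnegative. Multiplying out and comparing term by term, we get
\[
e^{-\beta F^0_{Q_k}(h')}\le\rho^{k^d/2}e^{-\beta F^0_{Q_k}(h)}.
\]
So $\kappa=(2\beta)^{-1}\log(1/\rho)$ works.
\end{proof}

Choose $a\ne b$ in the support of $\phi_0$. Let $\ell_k:=2dk^{d-1}$ be the number of edges leaving a $k$-block, and fix an even $k$ with $\kappa k^d>2\ell_k$. Let $B\subseteq\Lambda$ be a $k$-block. Deleting the edges that leave $B$ changes the energy by at most $\ell_k$, so
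\[
|F^+_\Lambda-F^0_B-R|\le\ell_k,
\]
where $R$ depends only on the field outside $B$. Therefore the conditional expectation $M_B:=\ee(F^+_\Lambda\mid(\phi_x)_{x\in B})$ is within $\ell_k$ of $F^0_B+\ee(R)$. If $\phi'$ is an independent copy of $\phi$, this gives
\begin{align*}
\var(M_B)&=\tfrac12\ee\bigl[(M_B(\phi)-M_B(\phi'))^2\bigr]\\
&\ge\tfrac12\ee\bigl[(|F^0_{Q_k}(\phi)-F^0_{Q_k}(\phi')|-2\ell_k)_+^2\bigr]=:\delta.
\end{align*}
The last integrand is continuous, and by Lemma \ref{twofields} it is positive at a point $(h,h')$ of the support. So $\delta>0$. Finally, the $M_B$ for different blocks are independent and $\cov(F^+_\Lambda,M_B)=\var(M_B)$. Summing over the $k$-blocks in $\Lambda$, we get
\[
\var(F^+_\Lambda)-\sum_B\var(M_B)=\var\biggl(F^+_\Lambda-\sum_BM_B\biggr)\ge0.
\]
By \eqref{count}, $\tau^2\ge\delta/k^d>0$. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{lowdim}}\label{lowdimproof}
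Let $G_\Lambda:=F^-_\Lambda-F^+_\Lambda$. By \eqref{key} and the spin flip, both $F^+$ and $F^-$ satisfy~\eqref{approx} along every van Hove sequence. By the triangle inequality, so does $G$. Thus Lemma \ref{block} applies to $G$, with some limiting variance $\tau_G^2$. But since $d\le2$,
\[
|G_{Q_k}|\le2\ell_k=4dk^{d-1}\le8\sqrt{|Q_k|}.
\]
A normal law that is a limit of uniformly bounded random variables has variance zero. So $\tau_G^2=0$, and hence $\var(G_{\Lambda_n})=o(|\Lambda_n|)$ along every van Hove sequence.

Now take any $\Lambda$ and $\gamma$, and let $f:=F^\gamma_\Lambda-F^+_\Lambda$. By Lemma \ref{mono} with $A=\Lambda$, both $f$ and $G_\Lambda-f=F^-_\Lambda-F^\gamma_\Lambda$ are nondecreasing and $2$-Lipschitz in each coordinate. Lemma \ref{harris} and the Cauchy--Schwarz inequality give
\[
\var(f)\le2\,\cov(f,S_\Lambda)\le2\,\cov(G_\Lambda,S_\Lambda)\le2\sqrt{v|\Lambda|\var(G_\Lambda)}.
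\]
Consequently $\var(F^{\gamma_n}_{\Lambda_n}-F^+_{\Lambda_n})=o(|\Lambda_n|)$. After centering and dividing by $\sqrt{|\Lambda_n|}$, the two free energies therefore differ by $o(1)$ in $L^2$, and both limits in \eqref{clt} carry over from $F^+_{\Lambda_n}$ to $F^{\gamma_n}_{\Lambda_n}$. This proves Theorem \ref{lowdim}.

\end{document}
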